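# Gravitational wave surrogate model with guaranteed accuracy for spinning binaries at any mass ratio in perturbation theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a surrogate model for point-particle black hole perturbation theory (ppBHPT) waveforms with a proven worst-case error. The model interpolates the response of the Kerr black hole to the particle, rather than amplitudes and phases over binary parameters. Fix a frequency band, a largest orbital radius, and a largest spin $\chi_{\max}<1$. We prove that $O(\log^3(1/\delta))$ samples of a waveform mode determine that mode to accuracy $\delta$ for every equatorial orbit, through inspiral, merger, and ringdown. This count is independent of the mass ratio, the signal duration, and the number of orbital parameters. For inclined orbits it becomes $O(\log^4(1/\delta))$. Both exponents are optimal among methods that use only the analyticity of the response. We also show that the amplitude–phase representation used by `BHPTNRSur2dq1e3` has an error floor, which no amount of training data removes, once the retrograde quasi-normal mode overtakes the prograde one. Our results are analytical. They concern agreement with ppBHPT, and leave its error relative to numerical relativity unchanged.

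## I. Introduction

Ground-based detectors have observed compact binaries with mass ratios $q=m_1/m_2$ near ten [1], and future detectors should reach much larger values. Numerical relativity (NR) becomes very expensive in this regime. Perturbation theory is the natural alternative, but solving the Teukolsky equation for every template is too slow for data analysis.

Surrogate models address this cost by interpolating a limited set of simulations [2]. They were applied to nonspinning ppBHPT waveforms in Refs. [3,4]. Rink *et al.* [5] added spin on the primary with the model `BHPTNRSur2dq1e3`. It uses 476 simulations of length $13500\,m_1$ to cover circular equatorial orbits with $3\le q\le1000$ and $|\chi_1|\le0.8$. Its median validation error is $8\times10^{-5}$. Retrograde ringdown modes forced its authors to split the spin and time domains, and the validation error often remained above the error of the training data.

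Later work includes a surrogate built from self-force/NR hybrids [6], a multi-domain NR surrogate [7], and improved effective-one-body (EOB) models for test masses [8,9]. The accuracy of these models is assessed empirically. The general theory, reviewed in Ref. [10], gives a basis error $Ce^{-cN^{1/d}}$ for $N$ basis waveforms and $d$ parameters. It assumes analytic dependence on the parameters, and its constants deteriorate as the signals lengthen. That review lists extreme mass ratios as an open challenge.

In this paper we give a ppBHPT surrogate with error $Ce^{-cD^{1/3}}$ from $D$ waveform samples, or $Ce^{-cD^{1/4}}$ for inclined orbits. The constants do not depend on the family of orbits being modeled, and the orbits need not depend smoothly on their parameters. One bound therefore covers all mass ratios, both signs of the spin, eccentric orbits, and any treatment of the transition to plunge.

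Several ingredients are established. Writing a plunge waveform as a Green's function integrated along the worldline is standard [11,12]. Fast inspiral models already separate trajectories from interpolated amplitudes [13]. Learning a Green's function from few solver calls has been analyzed for elliptic equations [14,15]. Our node selection is the maximum-volume form of empirical interpolation [16,17]. To our knowledge, the family-independent guarantee for Kerr waveforms and the error floor for amplitude–phase fits are new.

Section II defines the training data. Section III explains the difficulty caused by retrograde modes, builds the surrogate, and bounds its error. Section IV discusses NR calibration, and Sec. V summarizes. The appendices prove the analyticity of the response and the optimality of the sample count.

## II. Training data from perturbation theory

We use geometric units with $m_1=1$, so that $a=\chi\equiv\chi_1$. In Boyer–Lindquist coordinates, let
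$$
\Delta=r^2-2r+a^2=(r-r_+)(r-r_-),\qquad \Sigma=r^2+a^2\cos^2\theta,\qquad K=(r^2+a^2)\omega-am .
$$
The particle follows a prescribed worldline $\gamma$ with proper time $\tau$. Its specific energy $E$ and angular momentum $L_z$ may vary along it. The source depends on the velocity through
$$
w=\frac{P+\Sigma\,dr/d\tau}{\Delta},\qquad 
v=\Sigma\frac{d\theta}{d\tau}+i\Big(aE\sin\theta-\frac{L_z}{\sin\theta}\Big),
$$
where $P=E(r^2+a^2)-aL_z$.

Fix $\chi_{\max}<1$ and $r_{\max}>2$. We call a worldline *admissible* if it is piecewise $C^1$ and timelike, lies in $r_+<r\le r_{\max}$ for some spin $|\chi|\le\chi_{\max}$, and satisfies
$$
0<\int(w^2+|v|^2)\,d\tau<\infty .
$$
The spin is regarded as part of $\gamma$. An inspiral followed by a plunge is admissible, since $w$ stays finite at the horizon. Velocity jumps are allowed, including those of the generalized Ori–Thorne procedure [18] used in Ref. [5]. The quadrupole estimate $r^4\approx(256/5)(13500/q)$ puts the widest orbit of Ref. [5] near $r=22$.

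We model the signal in a fixed, arbitrary frequency band. Let $I_+=[\omega_{\min},\omega_{\max}]$ with $\omega_{\min}>0$, and let $I_-=-I_+$. Choose a window $W(\omega)$ supported in $I_+\cup I_-$ and equal to one on the band of interest. We require $|W^{(k)}|\le C^{k+1}(k!)^2$, which holds for the usual tapers built from $e^{-1/x}$.

The windowed spherical-harmonic mode of the distance-scaled strain, at retarded time $t$, is
$$
h(t)\equiv h_{\ell m}(t)=-2\int d\omega\,\frac{W(\omega)}{\omega^2}\,e^{-i\omega t}\sum_j b_{j\ell}(a\omega)\,Z_{jm\omega}. \tag{1}
$$
Here $b_{j\ell}$ is the overlap of the spin-weight $-2$ spheroidal harmonic $S_j$ with the spherical one. The sum over $j$ is not truncated. Equations (25) and (29)–(31) of Ref. [11] give
$$
Z_{jm\omega}=\frac{m_2}{2i\omega B^{\rm inc}}\sum_{k=0}^2\int d\tau\,e^{i\omega t(\tau)-im\phi(\tau)}\,w^{2-k}v^k\sum_{i=0}^kc_{ki}\,\Delta^{i-k}\,\partial_r^iR^{\rm in}. \tag{2}
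$$
The radial solution $R^{\rm in}$ is ingoing at the horizon, and $B^{\rm inc}$ is its incident amplitude. Each $c_{ki}$ is a linear combination of $S_j$, $\mathcal L_2S_j$ and $\mathcal L_1\mathcal L_2S_j$, where
$$
\mathcal L_s=\partial_\theta-\frac{m}{\sin\theta}+a\omega\sin\theta+s\cot\theta .
$$
The coefficients of this combination are polynomials in $\omega$, $a$, $r$, $\sin\theta$, $\cos\theta$ and $(r\pm ia\cos\theta)^{-1}$.

Below, $C$ and $c$ denote positive constants that depend only on $\ell$, $m$, $W$, $r_{\max}$ and $\chi_{\max}$.

## III. Linear-response surrogate for ppBHPT waveforms

### A. Separating the source from the response

Introduce the outgoing coordinates $u=t-r_*$ and $\tilde\phi=\phi-\phi_*$. Here $dr_*/dr=(r^2+a^2)/\Delta$ and $d\phi_*/dr=a/\Delta$, with $r_*-r-2\ln(r/2)$ and $\phi_*$ vanishing at infinity. Set $\Theta=\omega r_*-m\phi_*$ and write
$$
R^{\rm in}=\Delta^2e^{-i\Theta}f(r),\qquad f(r_+)=1 .
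$$
The function $f$ is analytic at the horizon. Since $\Theta'=K/\Delta$, each quantity $e^{i\Theta}\Delta^{i-k}\partial_r^iR^{\rm in}$ with $i\le k\le2$ is a combination of $f$, $f'$ and $f''$ with polynomial coefficients.

With $y=(r-r_+)/(r_{\max}-r_+)$, define the *response functions*
$$
g_k(\omega,y,\theta,\chi)=\frac{i}{\omega^3}\sum_j\frac{b_{j\ell}}{B^{\rm inc}}\sum_{i=0}^kc_{ki}\,e^{i\Theta}\Delta^{i-k}\partial_r^iR^{\rm in}. \tag{3}
$$
Equations (1) and (2) then become
$$
h(t;\gamma)=m_2\sum_{k=0}^2\int d\tau\,\sigma_k\,\mathcal K_k(t-u;y,\theta,\chi), \tag{4}
$$
$$
\sigma_k=w^{2-k}v^ke^{-im\tilde\phi},\qquad 
\mathcal K_k(s;y,\theta,\chi)=\int d\omega\,W g_k\,e^{-i\omega s}. \tag{5}
$$
The mass ratio enters only through the prefactor and the worldline. The rapidly varying orbital phase enters only through the known functions $\sigma_k$. What must be learned from simulations is $g_k$.

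**Lemma 1.** *Each $g_k$ extends to a bounded holomorphic function on a complex neighborhood of the boxes $I_\pm\times[0,1]\times[0,\pi]\times[-\chi_{\max},\chi_{\max}]$.*

Appendix A gives the proof. The boxes include the horizon, $y=0$, and both signs of the spin.

### B. Retrograde ringdown modes and amplitude–phase fits

We first show why the usual decomposition of the data cannot give a convergent model. That vanishing amplitudes make phases hard to fit was noted in Ref. [19]. In the present problem the zeros are topologically protected, like wave dislocations [20].

#### 1. Zeros created by retrograde modes

For negative spins, the ringdown contains quasi-normal modes of both positive and negative frequency [5,21]. At fixed $q$, write
$$
h(t,\chi)=A_+e^{-i\omega_+t}\,(1+Q+\varepsilon),\qquad Q=\frac{A_-}{A_+}e^{-i(\omega_--\omega_+)t}.
$$
We take $A_\pm\neq0$ and $\omega_\pm$ continuous in $\chi$, with $\mathrm{Re}\,\omega_+>0>\mathrm{Re}\,\omega_-$. The continuous remainder $\varepsilon$ collects everything else. Since $\arg Q$ increases linearly with $t$, each beat defines a cell
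$$
\chi_a\le\chi\le\chi_b,\qquad 2\pi N\le\arg Q\le2\pi(N+1).
$$

**Lemma 2.** *Suppose that $|Q|>1$ on the side $\chi=\chi_a$, that $|Q|<1$ on the side $\chi=\chi_b$, and that $|\varepsilon|<|1+Q|$ on the cell's boundary. Then $h$ has winding number $\pm1$ around that boundary.*

*Proof.* The prefactor has no zero in the cell, so it does not wind. Scaling $\varepsilon$ to zero creates no zero on the boundary, so it suffices to consider $1+Q$. On the two edges where $Q>0$, and on the side $\chi_b$, we have $\mathrm{Re}(1+Q)>0$. On the side $\chi_a$ we have $1+Q=Q(1+Q^{-1})$, whose argument changes by exactly $2\pi$. ∎

This change of dominance is what Ref. [5] reports numerically. There the negative-frequency mode is weaker at $\chi=-0.2$ and stronger at $\chi=-0.8$. Every beat for which the two-mode description holds therefore contains a zero of $h_{22}$. The tabulated frequencies [22] give a beat period of about $8\,m_1$.

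#### 2. The resulting error floor

**Theorem 1.** *Let $h$ be continuous and nonzero on a closed curve $\Gamma$ in the $(t,\chi)$ plane, with nonzero winding number. Let $h^{\rm S}=A^{\rm S}e^{-i\phi^{\rm S}}$, where $A^{\rm S}$ and $\phi^{\rm S}$ are real and $\phi^{\rm S}$ is continuous on $\Gamma$. Then*
$$
\sup_\Gamma|h-h^{\rm S}|\ge\min_\Gamma|h| .
$$
*Suppose also that, within a time $t_0$ of each point of $\Gamma$, we have $|h|\ge h_0$, $|\partial_t\arg h|\le\Omega$ and $|\partial_t\phi^{\rm S}|\le\Omega$. Then for some spin*
$$
\int|h-h^{\rm S}|^2dt\ge h_0^2\,\min\Big(t_0,\frac{\pi}{8\Omega}\Big). \tag{6}
$$

*Proof.* The function $he^{i\phi^{\rm S}}$ has the same winding number as $h$, so it is purely imaginary at some point of $\Gamma$. Because $A^{\rm S}$ is real,
$$
|h-h^{\rm S}|\ge\big|\mathrm{Im}(he^{i\phi^{\rm S}})\big| ,
$$
and at that point the right side equals $|h|$. Within a time $\min(t_0,\pi/8\Omega)$ on either side of it, the argument of $he^{i\phi^{\rm S}}$ changes by at most $\pi/4$. The error there is at least $h_0/\sqrt2$, which gives Eq. (6). ∎

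Neither bound involves the training set, the basis, or the regression method. The cells of Lemma 2 lie inside the negative-spin ringdown subdomain of Ref. [5], where the fitted phase is continuous. Further subdivision along curves that avoid the zeros can lower the floor. It cannot remove the floor, because the winding numbers of the pieces add up to $\pm1$.

The floor is set by the ringdown amplitude, so it is small compared with a long inspiral. We do not claim that it dominates the published errors, only that it rules out convergence.

### C. Constructing the surrogate

Our model never forms the phase of $h$. Fix an integer $n\ge1$, and let $T_i$ be the Chebyshev polynomial rescaled to the interval of its argument. Define the filters
$$
\mathcal T_i^\pm(s)=\int_{I_\pm}d\omega\,W(\omega)\,T_i(\omega)\,e^{-i\omega s}
$$
and the *features*
$$
F_J(\gamma,t)=T_{i_1}(\chi)\int_{|t-u|\le n^2}d\tau\,\sigma_k\,T_{i_2}(y)\,T_{i_3}(\theta)\,\mathcal T^\pm_{i_4}(t-u). \tag{7}
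$$
The index $J$ collects $k$, the sign $\pm$, and the degrees $0\le i_1,\dots,i_4\le n$. For equatorial orbits we omit $T_{i_3}$. There are $6(n+1)^p$ features, with $p=3$ for equatorial orbits and $p=4$ in general. They are computed from the worldline alone.

We measure errors against the local strength of the source,
$$
\mu(\gamma,t)=\int d\tau\,\frac{w^2+|v|^2}{1+(t-u)^2}. \tag{8}
$$
Since $|\sigma_k|\le w^2+|v|^2$, each ratio $F_J/\mu$ is bounded over all admissible worldlines and times.

Let $\mathcal F$ be the family of worldlines to be modeled, and write $z=(\gamma,t)\in\mathcal F\times\mathbb R$. The model is built in three steps.

1. Choose a basis $V_1,\dots,V_D$ for the span of the functions $F_J/\mu$ on $\mathcal F\times\mathbb R$. Then $D\le6(n+1)^p$.
2. Choose nodes $z_1,\dots,z_D$ at which $|\det V_i(z_\nu)|$ is at least half its supremum. The supremum is positive by linear independence and finite by boundedness.
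3. At each node, use the Teukolsky solver to compute a value $H_\nu$ of the normalized waveform $H=h/(m_2\mu)$.

Let $\Phi_\nu$ be the element of the span with $\Phi_\nu(z_{\nu'})=\delta_{\nu\nu'}$. The surrogate is
$$
h^{\rm S}(z)=m_2\,\mu(z)\sum_{\nu=1}^D\Phi_\nu(z)\,H_\nu . \tag{9}
$$
By Cramer's rule, $\Phi_\nu(z)$ is the determinant with $z_\nu$ replaced by $z$, divided by the original determinant. Hence
$$
|\Phi_\nu(z)|\le2 . \tag{10}
$$
Only Eq. (10) is needed below. It can be reached by repeatedly replacing $z_\nu$ with any $z$ that violates it. Each replacement more than doubles the determinant, so the process ends. No Teukolsky solution is used in this search.

The factor $\mu$ cancels in Eq. (9), leaving $m_2$ times a fixed linear combination of the features. Evaluating the model at one time thus takes a single integral over a window of length $2n^2$, whatever the mass ratio or duration.

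### D. Errors of the surrogate

**Theorem 2.** *Let $\mathcal F$ be any family of admissible worldlines, and suppose that the training values satisfy $|H_\nu-H(z_\nu)|\le\eta$. Then, for every $\gamma\in\mathcal F$ and every $t$,*
$$
|h-h^{\rm S}|\le m_2\,\mu\,\big[\,C(1+2D)e^{-cn}+2D\eta\,\big]. \tag{11}
$$
*The constants do not depend on $\mathcal F$. Computing each training value from only the portion of its worldline with $|u-t_\nu|\le n^2$ adds at most $Ce^{-cn}$ to $\eta$.*

*Proof.* Let $g_k^n$ be the tensor Chebyshev series of $g_k$ on each box, truncated at degree $n$ in each variable. By Lemma 1, $g_k$ is bounded on a product of Bernstein ellipses, so its Chebyshev coefficients decay geometrically [23]. Therefore $g_k-g_k^n$ and its first two $\omega$ derivatives are bounded by $Ce^{-cn}$ on the boxes.

Let $\mathcal K_k^n$ be the kernel (5) formed from $g_k^n$. Integrating by parts twice gives
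$$
|\mathcal K_k-\mathcal K_k^n|\le\frac{Ce^{-cn}}{1+s^2}.
$$
Cauchy's estimates and the condition on $W$ give $|\partial_\omega^N(Wg_k)|\le C^{N+1}(N!)^2$. Integrating by parts $N$ times, with $N$ a small multiple of $|s|^{1/2}$, yields $|\mathcal K_k|\le Ce^{-c|s|^{1/2}}$. After decreasing $c$,
$$
|\mathcal K_k|\le\frac{Ce^{-cn}}{1+s^2}\qquad\text{for }|s|>n^2. \tag{12}
$$

Now replace $\mathcal K_k$ in Eq. (4) by $\mathcal K_k^n$ for $|s|\le n^2$ and by zero elsewhere. The result is $m_2$ times a linear combination of features. By the last two estimates and Eq. (8), it differs from $h$ by at most $Ce^{-cn}m_2\mu$.

Thus $H=V+e$, where $V$ lies in the span and $|e|\le Ce^{-cn}$. Interpolation reproduces $V$ exactly, so
$$
\sum_\nu\Phi_\nu H_\nu-H=\sum_\nu\Phi_\nu\,[H_\nu-H(z_\nu)]+\sum_\nu\Phi_\nu\,e(z_\nu)-e .
$$
Equation (10) now gives Eq. (11). The last claim follows from Eq. (12). ∎

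To reach $|h-h^{\rm S}|\le\delta\,m_2\mu$, it suffices to take $n=O(\log(1/\delta))$ and $\eta\le\delta/(4D)$. This requires
$$
D=O\big(\log^p(1/\delta)\big)
$$
samples per mode, each from a stretch of worldline of duration $O(\log^2(1/\delta))$ in $u$. Appendix B shows that the exponent $p$ is optimal for methods that use only Lemma 1.

For any other nodes with nonzero determinant, the same proof gives Eq. (11) with $2D$ replaced by $\sum_\nu|\Phi_\nu(z)|$. This factor can be computed from worldlines, so it can be used to assess nodes drawn from an existing catalog.

We next convert Eq. (11) into the error measure of Ref. [5],
$$
\mathcal E=\frac12\,\frac{\sum_{\ell m}\int|h_{\ell m}-h^{\rm S}_{\ell m}|^2dt}{\sum_{\ell m}\int|h_{\ell m}|^2dt}.
$$
Suppose that $w^2+|v|^2\le\sigma_{\max}$ throughout $\mathcal F$. This holds when $E$, $L_z$ and the Carter constant are bounded, and near the horizon the motion is inward with $P$ bounded away from zero. Indeed, for inward motion the normalization of the four-velocity gives
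$$
w=\frac{\Sigma+|v|^2}{P+\Sigma\,|dr/d\tau|}.
$$

The time function $\tilde u=u+r$ has $\nabla\tilde u\cdot\nabla\tilde u=-(1+2r/\Sigma)\le-1$. Hence $d\tilde u/d\tau\ge1$ on every timelike worldline. Using $1+(t-\tilde u)^2\le2(1+r^2)[1+(t-u)^2]$ in Eq. (8), we obtain
$$
\mu\le\mu_{\max}=2\pi(1+r_{\max}^2)\,\sigma_{\max}.
$$
Let $\bar A^2$ be the average of $\sum_{\ell m}|h_{\ell m}/m_2|^2$ over any chosen time interval. For $N_{\rm modes}$ modeled modes, the error on that interval obeys
$$
\mathcal E\le\frac{N_{\rm modes}\,\mu_{\max}^2}{2\bar A^2}\,\delta^2 . \tag{13}
$$
For an inspiral in band, $\bar A$ is set by the orbital radius and does not decrease with $q$ or with the duration. Equation (13) applies equally to an interval containing only merger and ringdown. The zeros of Sec. III B play no role in it.

## IV. Combining the surrogate with numerical relativity calibration

The calibration of Refs. [3–5] replaces $h_{\ell m}(t)$ by $\alpha_\ell h_{\ell m}(\beta t)$. This map is linear, so
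$$
\big|\alpha_\ell h(\beta t)-\alpha_\ell h^{\rm S}(\beta t)\big|\le|\alpha_\ell|\,\delta\,m_2\,\mu(\gamma,\beta t).
$$
The published values of $\alpha_\ell$ and $\beta$ can therefore be applied to our model, with the same time origin and with the band rescaled by $\beta$. The surrogate's share of the total error can be made arbitrarily small. The discrepancy between calibrated ppBHPT and NR remains.

Theorem 2 also permits calibration of the worldline itself. Taking $\mathcal F$ to be all admissible equatorial worldlines does not change the bound on $D$. A model trained once on this family reproduces the Teukolsky waveform of any corrected trajectory. One may insert a smooth transition to plunge, self-force corrections, or an EOB trajectory with any number of adjustable parameters, without further simulations. This is relevant because Ref. [5] identifies the transition as one of its main sources of calibration error. Errors from holding the background mass and spin fixed are not corrected in this way.

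## V. Summary

We have constructed a ppBHPT surrogate whose worst-case error falls as $\exp(-cD^{1/3})$ with the number $D$ of waveform samples. Compared with `BHPTNRSur2dq1e3`, it:

- has a proven error bound;
- covers every mass ratio and duration, and any spin range $|\chi|\le\chi_{\max}<1$;
- includes eccentric orbits at the same rate, and inclined orbits at the rate $\exp(-cD^{1/4})$;
- converges through the retrograde ringdown, where continuous amplitude–phase fits cannot.

The guarantee holds within a fixed frequency band and a fixed outer radius. We have not evaluated its constants, bounded the cost of the node search, or implemented the model. We therefore make no claim about its error at a given training budget, such as 476 simulations. Evaluation also requires the trajectory, which a parametric fit avoids. Finally, applying Theorem 1 to the published model relies on the two-mode ringdown observed in Ref. [5], whereas Theorem 2 uses no numerical input. Measuring the constants is the natural next step.

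## Appendix A: Analyticity of the response

We prove Lemma 1. By compactness it suffices to work near one real point of a box. We take $\omega>0$; the other sign follows by complex conjugation with $(m,\omega)\to(-m,-\omega)$. We show that each term of Eq. (3) is holomorphic, and that the series converges uniformly on a neighborhood independent of $j$.

### 1. Angular functions

Let $e_i(\theta)$ be the normalized spin-weight $-2$ spherical functions at fixed $m$. In this basis the angular operator is $\mathrm{diag}[(i-1)(i+2)]$ plus multiplication by
$$
a^2\omega^2\sin^2\theta-4a\omega\cos\theta-2ma\omega .
$$
This perturbation is bounded, symmetric and pentadiagonal. For real $a\omega$ the eigenvalues $\lambda_j$ are simple. Hence $\lambda_j$ and $S_j=\sum_ib_{ji}e_i$ are holomorphic near the real point [24].

For large $j$ the spectral gaps greatly exceed the norm of the perturbation. The neighborhood can then be chosen independently of $j$, with $\lambda_j=(j-1)(j+2)+O(1)$ and $|b_{ji}|\le C$. Row $i\ne j$ of the eigenvalue equation gives $|b_{ji}|\le(C/j)\max_{|i'-i|\le2}|b_{ji'}|$. Iterating,
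$$
|b_{ji}|\le C\,(C/j)^{|i-j|/2}. \tag{A1}
$$
For each fixed $j$, the same argument gives faster than exponential decay in $i$.

Apart from the term $a\omega\sin\theta$, the $\mathcal L_s$ are spin-raising operators. Also $\mathcal L_1(\sin\theta\,S)=\sin\theta\,\mathcal L_2S$. Thus $e_i$, $\mathcal L_2e_i$ and $\mathcal L_1\mathcal L_2e_i$ are trigonometric polynomials of degree at most $i+2$, bounded by $e^{Ci}$ near $[0,\pi]$. With Eq. (A1), the $c_{ki}$ are holomorphic and bounded by $e^{Cj}$.

### 2. Radial functions at fixed $j$

Put $\Psi=R/\Delta$ and $d\xi=dr/\Delta$. The radial Teukolsky equation becomes
$$
\partial_\xi^2\Psi=G\,\Psi,\qquad G=(\Delta'-iK)^2+\Delta\,(\lambda-2+8i\omega r). \tag{A2}
$$
For $\Psi_{\rm in}=\Delta e^{-i\Theta}f$ it reads
$$
\Delta f''+(3\Delta'-2iK)f'+(4-\lambda-10i\omega r)f=0 . \tag{A3}
$$
Let $x=r-r_+$, $d=r_+-r_-$ and $\kappa=3-2iK(r_+)/d$. The Frobenius exponents at $x=0$ are $0$ and $1-\kappa$. Since $\mathrm{Re}\,\kappa=3$ for real parameters, the solution with $f(r_+)=1$ is jointly holomorphic in $x$ and the parameters. It continues along the whole positive $x$ axis.

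Let $\Psi_{\rm up}\sim re^{i\omega r_*}$ be the outgoing solution. It decays along the ray $x=\varrho e^{i\pi/4}$. It is holomorphic in the parameters, because its Volterra series on that ray converges uniformly (Ref. [25], Chap. 7). The Wronskian is
$$
\Psi_{\rm in}\partial_\xi\Psi_{\rm up}-\Psi_{\rm up}\partial_\xi\Psi_{\rm in}=2i\omega B^{\rm inc}. \tag{A4}
$$

We use the mode stability theorem [26,27]: for $|a|<1$ and real $\omega\ne0$, no nonzero separated solution of the Teukolsky equation is both ingoing at the horizon and outgoing at infinity. Thus $B^{\rm inc}\neq0$ at the real point, and hence near it. Each term of Eq. (3) is therefore holomorphic.

### 3. Radial functions at large $j$

It remains to prove that
$$
|f/B^{\rm inc}|\le e^{Cj} \tag{A5}
$$
for large $j$, on a neighborhood independent of $j$. Set $\Lambda=|\lambda|\sim j^2$, and shrink the neighborhood so that $\arg\omega$ and $\arg d$ are small. We fix a large constant $X$ and then take $\Lambda$ large. We compare the two solutions at $x_0=(X/\Lambda)e^{i\pi/4}$. Below, $\asymp$ means equality up to bounded factors.

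*The outgoing solution.* On the ray, for $\varrho\ge X/\Lambda$, we have $|\Delta|\asymp\varrho(1+\varrho)$. Also $\arg\Delta\in[\pi/4,\pi/2]$ up to a small error. Since $G=\Delta(\lambda-\omega^2\Delta)+O((1+\varrho)^3)$, it follows that
$$
G=\Delta(\lambda-\omega^2\Delta)\big[1+O(X^{-1}+\Lambda^{-1/2})\big],\qquad |G|\asymp|\Delta|\,(\Lambda+|\Delta|).
$$
The quantity $G\,(d\xi/d\varrho)^2\approx i\lambda/\Delta-i\omega^2$ has argument in $[-\pi/2,\pi/4]$, again up to a small error. We can therefore choose $\sqrt G$ with $\mathrm{Re}(\sqrt G\,d\xi)>0$ along the ray.

Under this condition, the Liouville–Green theorem (Ref. [25], Chap. 6, Theorem 11.1) shows that the decaying solution is a constant multiple of
$$
G^{-1/4}\exp\Big(-\int\sqrt G\,d\xi\Big)(1+\epsilon),\qquad |\epsilon|,\ |G^{-1/2}\partial_\xi\epsilon|\le e^{\mathcal V}-1 . \tag{A6}
$$
Here $\mathcal V=\int|G^{-1/4}\partial_\xi^2G^{-1/4}|\,|d\xi|$ is taken from the given point to infinity. Differentiating Eq. (A2)'s polynomial $G$ gives $|\partial_\xi^NG|\le C(1+\varrho)^N|G|$ for $N=1,2$. Therefore
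$$
\mathcal V\le C\int_{X/\Lambda}^\infty\frac{(1+\varrho)^{1/2}\,d\varrho}{\varrho^{3/2}(\Lambda+\varrho^2)^{1/2}}\le C\big(X^{-1/2}+\Lambda^{-1/2}\ln\Lambda\big).
$$
Since $|G(x_0)|\asymp X$, we find
$$
\partial_\xi\ln\Psi_{\rm up}(x_0)=-\sqrt{G(x_0)}\,\big[1+O(X^{-1/2})\big]. \tag{A7}
$$

Let $\varrho_1$ be a large fixed multiple of $\sqrt\Lambda$. For $\varrho\ge\varrho_1$,
$$
\frac{\sqrt G}{\Delta}=-i\omega-\frac{2+2i\omega}{r}+O\Big(\frac{\Lambda}{\varrho^2}\Big).
$$
Matching Eq. (A6) to $re^{i\omega r_*}$ gives $|\Psi_{\rm up}|\ge e^{-C\sqrt\Lambda}$ at $\varrho_1$. Both the exponential and $|G|^{-1/4}$ are larger at $x_0$ than at $\varrho_1$. Hence $|\Psi_{\rm up}(x_0)|\ge e^{-C\sqrt\Lambda}$.

*The ingoing solution.* Set $\zeta=\lambda x/d$. As $\Lambda\to\infty$, Eq. (A3) tends to $\zeta f_{\zeta\zeta}+\kappa f_\zeta-f=0$. Its regular solution converges, uniformly for bounded $\zeta$, to
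$$
\Gamma(\kappa)\,\zeta^{(1-\kappa)/2}I_{\kappa-1}(2\sqrt\zeta).
$$
At $x_0$ we have $|\zeta|\asymp X$ and $\arg\zeta\approx\pi/4$. The large-argument form of the Bessel function shows that $f(x_0)$ is bounded away from zero. It also gives $\zeta f_\zeta/f=\sqrt\zeta\,[1+O(X^{-1/2})]$. Because $\sqrt{G(x_0)}=d\sqrt\zeta\,[1+O(X^{-1})]$, we obtain
$$
\partial_\xi\ln\Psi_{\rm in}(x_0)=+\sqrt{G(x_0)}\,\big[1+O(X^{-1/2})\big]. \tag{A8}
$$
Moreover $\Theta(x_0)=O(\ln\Lambda)$, so $|\Psi_{\rm in}(x_0)|\ge\Lambda^{-C}$.

*Combining the estimates.* The logarithmic derivatives (A7) and (A8) differ by at least one in modulus. Equation (A4) then gives $|B^{\rm inc}|\ge e^{-C\sqrt\Lambda}$.

To bound $f$ from above, write Eq. (A3) as a first-order system for $(f,\sqrt{x/\Lambda}\,f')$. On a fixed star-shaped neighborhood of $[0,r_{\max}-r_+]$, its coefficients are $O(\sqrt{\Lambda/|x|}+1/|x|)$. The solution is bounded for $|x|\le X/\Lambda$ by the Bessel limit. Gronwall's inequality along rays gives $|f|\le e^{C\sqrt\Lambda}$. This proves Eq. (A5), and Cauchy's estimates extend it to $f'$ and $f''$.

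By Eqs. (A1) and (A5), the $j$th term of Eq. (3) is at most $e^{Cj}(C/j)^{(j-\ell)/2}$ for large $j$. The series converges uniformly, and the finitely many remaining terms are covered by the preceding subsection. This proves Lemma 1. ∎

## Appendix B: Optimality of the number of samples

Let $\mathcal G$ be the set of triples $(g_0,g_1,g_2)$ that are holomorphic, and bounded by a fixed constant, on a fixed bounded neighborhood of the boxes. Each triple defines waveforms through Eq. (4), and Theorem 2 holds for all of them.

**Proposition.** *Let $\mathcal F$ contain all admissible equatorial worldlines ($p=3$), or all admissible worldlines ($p=4$). Suppose that a deterministic method, possibly adaptive, achieves $|h-h^{\rm S}|\le\delta\,m_2\mu$ for every triple in $\mathcal G$ from $D$ exact samples. Then $D\ge c\log^p(1/\delta)$ for small $\delta$, with $c$ depending also on $\mathcal G$.*

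*Proof.* Run the method on the zero triple and record its nodes. Let $n$ be the smallest integer with $(n+1)^p>D$. By counting dimensions, there is a nonzero polynomial $g$, of degree at most $n$ in each variable, such that $(g,0,0)$ gives zero at every node.

Consider a fixed real sub-box on which $W=1$ and $y\ge1/2$. Polynomial growth away from this sub-box is at most exponential in $n$. We can therefore scale $g$ so that $\pm(g,0,0)\in\mathcal G$ and $|g|\ge ce^{-Cn}$ at some point $(\omega_0,y_0,\theta_0,\chi_0)$ of the sub-box. The method returns the same model for both signs. Its error for one of them is thus at least $\sup|h|/(m_2\mu)$, where $h$ is generated by $(g,0,0)$.

Take an arc of the zero-angular-momentum observer at $(y_0,\theta_0)$, with spin $\chi_0$. On it $w$ is constant and $|v|\le w$. Choose its proper duration $\tau_0$ so short that $|\int\sigma_0e^{i\omega_0u}d\tau|\ge w^2\tau_0/2$. Fourier inversion of Eq. (4) gives
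$$
\pi\,|g|\,w^2\tau_0\le\int\frac{|h|}{m_2}\,dt\le\sup\frac{|h|}{m_2\mu}\int\mu\,dt\le2\pi w^2\tau_0\,\sup\frac{|h|}{m_2\mu}.
$$
Hence $\delta\ge ce^{-Cn}$. Since $n\le D^{1/p}$, the claim follows. ∎

This bound applies to methods that treat the solver as a black box. It does not constrain methods that solve the Teukolsky equation directly, or that target a smaller family of orbits.
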